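\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\bff}[1]{\mathbf{#1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{Photoassociation of Efimov Trimers at Arbitrary Scattering Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The radio-frequency association of three identical bosons into an Efimov trimer
is solved in the zero-range model at arbitrary scattering length and collision
energy, with no cutoff and no truncation of hyperspherical channels.
Both the one-body and the two-body currents are treated.
For the two-body current and for the one-body $s$-mode, the response is expressed
through two series of explicit integrals, each converging faster than any
geometric series. For the $d$-mode it is a series that converges with ratio below
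$0.07$, whatever the energy and the scattering length.
At unitarity the $s$-mode response is an elementary function, while the two-body
response is a sum over infinitely many channels. The channels omitted in earlier
work dominate its high energy tail.
A finite scattering length is shown to amplify the log-periodic oscillations near
threshold when it is negative, and to suppress them when it is positive.
\end{abstract}

\section{Introduction}

Atoms whose scattering length $a$ far exceeds the range of their interaction obey
universal laws. For three identical bosons these laws contain one further
parameter, and they predict a geometric sequence of bound states, the Efimov
trimers \cite{Efi,BraHam}.

A radio-frequency (rf) field can drive free atoms into these states. This was done
with a spin flip in $^6$Li \cite{Lom} and with frozen spins in $^7$Li \cite{Mac}.
The first process is governed by a Franck--Condon factor \cite{Tsc}. In the second
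that factor vanishes, and the structure of the current matters.

Bazak and Barnea developed the theory of the frozen-spin process \cite{BB13,BB}.
They distinguished a \emph{normal hierarchy}, led by one-body $s$-mode and $d$-mode
operators, from a \emph{strong hierarchy}, led by a two-body contact current.
At $|a|=\infty$ they obtained analytic radial matrix elements, keeping one
hyperspherical channel for the scalar operators. At finite $a$ they solved the
hyperradial equations numerically. From the cases $\kappa a=-50$ and $-100$, where
$\kappa$ is the binding wave number, they concluded that a finite scattering
length amplifies the log-periodic oscillations of the rate.

Association by an oscillating magnetic field has also been related to transition
matrix elements of the contact, with analytic rates for dimers \cite{LSB}.
For three bosons, the contacts at unitarity are known analytically
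\cite{CasWer,Col}. Away from unitarity there are numerical studies of modulated
fields \cite{Bou} and of point production \cite{Bac}, perturbative calculations
around the unitary point \cite{Wu}, and a threshold expansion of the trimer
energy and of its static contact response \cite{Wang}. We know of no analytic
solution for the association spectrum at finite $a$.

Here we give such a solution. Our results are
{\it (i)} convergent series, with bounds on their terms, for all three transition
operators, at every $a$ for which the trimer is bound and over the whole continuum;
{\it (ii)} closed forms for the scalar responses at unitarity, including channels
absent from Ref.~\cite{BB};
{\it (iii)} a proof that the amplification of the oscillations is reversed when
$a$ changes sign.

Several of the tools are classical. We use the equation of Skorniakov and
Ter-Martirosian \cite{STM}, its boundary condition and diagonalization at
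unitarity \cite{Dan,MinFad} in the variables of Ref.~\cite{GME}, Fredholm's series
\cite{Fre}, and contour rotation \cite{HetSch}. As in the Lorentz integral
transform \cite{LIT}, the sum over continuum states is replaced by one
inhomogeneous equation. What we add is their combination into a cutoff-free
solution of the association problem, the convergence proofs, and the consequences
listed above.

Section 2 defines the model and section 3 solves the driven three-body problem.
The matrix elements are found in section 4 and the rates in section 5.
Section 6 comments on the $^7$Li experiment and section 7 concludes.

\section{The model}

We set $\hbar^2/2m=1$ and use the Jacobi vectors
$\bff x_i=(\bff r_j-\bff r_k)/\sqrt2$ and
$\bff y_i=\sqrt{2/3}\,[(\bff r_j+\bff r_k)/2-\bff r_i]$, with $\rho^2=x_i^2+y_i^2$.
The Hamiltonian $H$ acts as $-\nabla_x^2-\nabla_y^2$, and the interaction is the
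boundary condition
\be\label{BP}
\psi\propto \frac1{x_i}-g \quad (x_i\to0),\qquad g=\frac{\sqrt2}{a}.
\ee
A three-body parameter $\kappa_*$ is introduced below, such that the trimer
energies at $g=0$ are $-\kappa_*^2e^{-2\pi n/s_0}$. As usual in this model, $H$ is
self-adjoint \cite{MinFad} and its bound and scattering states are taken to be
complete. For $g>0$ there is a dimer of energy $-g^2$. The trimer $|B\ket$ has
energy $-\kappa^2$, with $\kappa>\max(g,0)$.

In the normal hierarchy the transition operators are \cite{BB}
\be
\rho^2,\qquad Q=x^2Y_{20}(\hat x)+y^2Y_{20}(\hat y).
\ee
In the strong hierarchy the operator is a smeared $\delta$ function of the pair
separations. When the smearing is removed, its renormalized matrix element is the
overlap of the coefficients of $1/x_i$ in the two states. It is therefore
proportional to the first of the two contact operators \cite{LSB,BKP,WerCas12}
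\be
C_2=-\frac{\partial H}{\partial g},\qquad
C_3=-\kappa_*\frac{\partial H}{\partial\kappa_*}.
\ee

For an operator $O$ and an energy $E=q^2>0$, the response is
\be
S_O(E)=\sum_f|\bra f|O|B\ket|^2\delta(E-E_f)=S_O^{aaa}(E)+S_O^{ad}(E).
\ee
The photon energy is $\omega=q^2+\kappa^2$. The three-atom part $S^{aaa}$ governs
association from an atomic gas. The atom-dimer part $S^{ad}$ is present only for
$a>0$.

\section{The Three Body Problem}

\subsection{The Spectator Equation}

Let $\bff P=(\bff p_{x},\bff p_i)$ be conjugate to $(\bff x_i,\bff y_i)$, with
measure $d^6P/(2\pi)^6$. A symmetric wave of energy $z$ and angular momentum
$\ell$, emitted from the planes $x_i=0$, has the form
\be\label{Gam}
(\Gamma_zu)(\bff P)=\frac{\sum_iA(\bff p_i)}{P^2-z},\qquad
A(\bff p)=\sqrt{\frac{32\pi^4}{3}}\,\frac{u(p)}{p}\,Y_{\ell0}(\hat p).
\ee
Condition (\ref{BP}) becomes $M(z)u=0$, where \cite{STM,BraHam}
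\begin{align}
M(z)u&=\big(\sqrt{p^2-z}-g\big)u(p)-\int_0^\infty dp'\,K_\ell(p,p')u(p'),\label{M}\\
K_\ell(p,p')&=\frac4{\sqrt3\pi}\int_{-1}^1
\frac{pp'P_\ell(\mu)\,d\mu}{p^2+p'^2+\mu pp'-3z/4}.\label{K}
\end{align}
With the normalization (\ref{Gam}), partial fractions in $P^2$ give
\be\label{ov}
(z-z')\bra\Gamma_{\bar z'}u'|\Gamma_zu\ket=\int dp\,u'^*\,[M(z')-M(z)]\,u .
\ee
In particular, the real function $u_B$ of the trimer is normalized by
$-\int dp\,u_B\,\partial_zM\,u_B=1$.

\subsection{The Three-Body Boundary Condition}

At large momenta $K_0$ tends to $W(\ln p/p')$, where
\be
W(t)=\frac4{\sqrt3\pi}\ln\frac{2\cosh t+1}{2\cosh t-1}.
\ee
The function
\be
L(s)=1-\int_{-\infty}^\infty dt\,W(t)e^{ist}
=1-\frac{8\sinh(\pi s/6)}{\sqrt3\,s\cosh(\pi s/2)}
\ee
has two real zeros, $\pm s_0$ with $s_0\approx1.00624$. We write
$\sigma=L'(s_0)\approx1.353$. The $\ell=0$ solutions have tails
\be\label{tail}
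p\,u(p)\to N\sin\Theta-\tilde N\cos\Theta,\qquad \Theta=s_0\ln(2p/\kappa_*),
\ee
and the eigenstates of $H$ are those with $\tilde N=0$.

Let $u_f$ describe the $1/x_i$ singularity of an eigenstate $|f\ket$, and let $u$
have the general tail (\ref{tail}). Appendix \ref{A} proves the Green identity
\be\label{Green}
(E_f-z)\bra f|\Gamma_zu\ket=\int dp\,u_f^*\,M(z)u+\frac\sigma2N_f^*\tilde N .
\ee
A trimer with slightly different parameters has $Mu=u\,dg$ and
$\tilde N=s_0N\,d\ln\kappa_*$. Comparing (\ref{Green}) with first order
perturbation theory, we find
\be\label{C23}
\bra f|C_2|B\ket=\int dp\,u_f^*u_B,\qquad
\bra f|C_3|B\ket=\frac{s_0\sigma}2N_f^*N_B .
\ee
We shall therefore need to solve $M(z)u=j$ for a given source $j$ and a given
$\tilde N$.

\subsection{The Unitary Propagator}

Take first $z=-k^2$ with real $k>\max(g,0)$, and define
\be
p=k\sinh t,\quad F(t)=k\cosh t\;u(p),\quad \xi=\frac gk,\quad
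\theta=s_0\ln\frac k{\kappa_*}.
\ee
At large $t$ we have $\Theta\simeq s_0t+\theta$. The factorization
\[
4(\sinh^2t+\sinh^2t'\pm\sinh t\sinh t')+3=[2\cosh(t+t')\mp1]\,[2\cosh(t-t')\pm1]
\]
gives $K_0=W(t-t')-W(t+t')$. Extending $F$ as an odd function, the equation
$Mu=j$ reads
\be\label{conv}
F-W*F=j+\frac{\xi F}{\cosh t}.
\ee
For $\xi=0$ it is solved by Fourier transformation, up to a multiple of
$\sin s_0t$. The solution with the required tail is
\be\label{F0}
F_0(t)=j(t)+\int_0^\infty dt'\,c(t,t')j(t')+\frac{\tilde N}{\sin\theta}\sin s_0t,
\ee
where
\begin{align}
c(t,t')&=\gamma(t-t')-\gamma(t+t')+\frac2\sigma\cot\theta\,\sin s_0t\,\sin s_0t',\label{c}\\
\gamma(t)&=\frac1{2\pi}\,{\rm P}\!\!\int_{-\infty}^\infty ds\,e^{ist}
\Big[\frac1{L(s)}-1\Big].\label{gam}
\end{align}

To verify the tail, introduce
\be
h(\nu)=\nu\cos\frac{\pi\nu}2-\frac8{\sqrt3}\sin\frac{\pi\nu}6
=\nu\cos\frac{\pi\nu}2\;L(i\nu).
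\ee
Its zeros are $0$, $\pm is_0$, $\pm4$ and the real hyperangular eigenvalues
$\pm\nu_n$, $n\ge1$, starting at $\nu_1\approx4.465$ \cite{Efi,BraHam}.
Closing the contour in (\ref{gam}) gives, for $t>0$,
\be\label{gser}
\gamma(t)=-\frac{\sin s_0t}{\sigma}
-\sum_{\nu=4,\nu_1,\nu_2,\ldots}\frac{\nu\cos(\pi\nu/2)}{h'(\nu)}\,e^{-\nu t}.
\ee
Hence $c$ is bounded, and
\be\label{casym}
c(t,t')\to\frac{2\sin\Theta\,\sin s_0t'}{\sigma\sin\theta}\qquad(t\to\infty).
\ee
The integral in (\ref{F0}) thus contributes only to $N$. The last term tends to
$\tilde N(\cot\theta\sin\Theta-\cos\Theta)$, as required.

\subsection{Finite Scattering Length}\label{sec:fin}

We now treat the last term of (\ref{conv}) as a further source. In terms of
\be
\phi=\big(\sqrt{p^2-z}-g\big)u,\qquad
V=\frac{\xi}{\cosh t-\xi}=\frac{g}{\sqrt{p^2-z}-g},
\ee
this term is $V\phi$, and $F=\phi+V\phi$. Equation (\ref{conv}) with its boundary
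condition is then equivalent to
\be\label{Fred}
\phi(t)=F_0(t)+\int_0^\infty dt'\,c(t,t')V(t')\phi(t').
\ee
The Efimov effect is now contained in the bounded kernel $c$, while the scattering
length enters through the integrable weight $V$. Fredholm's theory \cite{Fre}
therefore applies without a cutoff. It gives $\phi=\Phi/D$, with
\begin{align}
D&=\sum_{n=0}^\infty\frac{(-1)^n}{n!}\int\prod_{i=1}^n dt_i\,V(t_i)\;
\det\big[c(t_i,t_l)\big],\label{D}\\
\Phi(t)&=\sum_{n=0}^\infty\frac{(-1)^n}{n!}\int\prod_{i=1}^n dt_i\,V(t_i)\;
\det\begin{bmatrix}F_0(t)&c(t,t_l)\\F_0(t_i)&c(t_i,t_l)\end{bmatrix}.\label{Phi}
\end{align}
Put $\Lambda=\sup|c|\int|V\,dt|$. By Hadamard's inequality the $n$th terms obey
\be\label{Had}
|D_n|\le\frac{n^{n/2}\Lambda^n}{n!},\qquad
|\Phi_n|\le\frac{(n+1)^{(n+1)/2}\Lambda^n}{n!}\,\sup|F_0| .
\ee
Both series converge faster than geometrically, however large $\Lambda$ is.

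The same series determine the trimer. The term of $c$ containing $\cot\theta$ has
rank one, so $D$ and its Fredholm minors are regular in $\theta$ after
multiplication by $\sin\theta$. The binding wave numbers are the zeros $k=\kappa$
of $D\sin\theta$, and $\phi_B$ is proportional to the lowest nonvanishing minor.
At a simple zero this is (\ref{Phi}) with $F_0(t)$ replaced by $c(t,t_0)$, for
generic $t_0$.

We also need $u_B$ at complex momenta. From (\ref{conv}), $\phi_B=W*F_B$ with $F_B$
bounded. Hence $\phi_B$ is odd and analytic for $|\im t|<\pi/3$, and bounded in
every narrower strip. For $p=\kappa\sinh t$ one has $|\im t|\le|\arg p|$. It
follows that $u_B$ is analytic near $p=0$ and in the sector $|\arg p|<\pi/3$, and
that in every narrower sector
\be\label{uB}
|u_B(p)|\le{\rm const}\,\frac{\kappa|p|}{\kappa^2+|p|^2}.
\ee

\subsection{Positive Energies}

At $z=q^2+i0$ we have
\be
k=-iq,\qquad \xi=\frac{ig}q,\qquad
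\theta=s_0\ln\frac q{\kappa_*}-\frac{i\pi s_0}2 .
\ee
For sources $j\propto u_B$, Eqs.~(\ref{F0}) and (\ref{Fred})--(\ref{Had}) remain
valid if all integrals run along a ray
\be\label{ray}
p=re^{-i\alpha},\qquad t={\rm arcsinh}(p/k),\qquad 0<\alpha<\pi/3 .
\ee
The proof is in Appendix \ref{B}, which also shows that $D$ can vanish only at
isolated energies. There our formulas for the continuum response are understood
as limits.

The convergence depends only weakly on $a$. For $\alpha=\pi/4$ the curve in the
$t$ plane is fixed and $|\cot\theta|\le\coth(\pi s_0/2)$. Thus $|c|$ has a bound
independent of $q$, $a$ and $\kappa_*$. On this ray $\sqrt{p^2-z}$ has modulus at
least $\max(r,q)$ and phase between $-\pi/2$ and $-\pi/4$. Consequently
\be
\int|V\,dt|\le\int_0^\infty\frac{\sqrt2\,|g|\,dr}{\max(r,q)\max(r,q,|g|)}=
\begin{cases}2\sqrt2\,|g|/q, & q\ge|g|,\\
\sqrt2\,\big(2+\ln(|g|/q)\big), & q<|g|.\end{cases}
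\ee
Even for $q|a|\ll1$, far from unitarity, $\Lambda$ grows at most logarithmically.

\section{The Transition Matrix Elements}

For each operator we construct the wave $\Psi_z$ defined by
\be\label{Psi}
(E_f-z)\bra f|\Psi_z\ket=\bra f|O|B\ket\quad\text{for all } f,
\ee
and a function $\chi_O$ with $\im\chi_O(z)=\im z\,\|\Psi_z\|^2$. By completeness,
\be\label{S}
S_O(E)=\frac1\pi\im\chi_O(E+i0).
\ee

For $a>0$ the atom-dimer part must be separated. It is carried by the pole of $u$
at $p_0=\sqrt{q^2+g^2}$, near which $u\simeq2g\phi(p_0)/(p^2-g^2-z)$. By
(\ref{ov}) this pole contributes $\int dp\,|u|^2/2g$ to $\|\Psi_z\|^2$.
Multiplying by $\im z/\pi$ and letting $\im z\to0$, we obtain
\be\label{Sad}
S_O^{ad}=\frac g{p_0}\,|\phi(p_0)|^2,\qquad
\phi(p_0)=j(p_0)+\int dp'\,K_\ell(p_0,p')u(p').
\ee
The singularities of $K_\ell(p_0,p')$ closest in angle to the positive axis are at
$p'=(p_0\pm i\sqrt3g)/2$. The last integral may therefore be taken along any ray
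with $0<\tan\alpha<\sqrt3g/p_0$.

\subsection{The normal hierarchy case}

\emph{The $s$-mode.}
This mode reduces to the contacts by a transition form of the scaling argument
behind the virial theorem \cite{BKP,WerCas06}. The function
$\psi_\lambda=\lambda^3\psi_B(\lambda\bff x,\lambda\bff y)$ is a trimer with
parameters $\lambda g$, $\lambda\kappa_*$ and energy $-\lambda^2\kappa^2$. Insert
it into (\ref{Green}) and differentiate at $\lambda=1$. For a continuum state,
\be
\omega\,\bra f|\rho\partial_\rho+3|B\ket=\bra f|gC_2+C_3|B\ket .
\ee
Next, $\rho^2\psi_B$ obeys both boundary conditions, because $\rho^2$ has no term
linear in $x_i$ and vanishes at the origin. Since
$(H+\kappa^2)\rho^2\psi_B=-4(\rho\partial_\rho+3)\psi_B$, it follows that
\be\label{Ward}
\bra f|\rho^2|B\ket=-\frac4{\omega^2}\bra f|gC_2+C_3|B\ket,\qquad
S_{\rho^2}=\frac{16}{\omega^4}\,S_{gC_2+C_3}.
\ee
This holds at every $a$, and separately for the two parts of the response. The
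right-hand side is evaluated in section \ref{sec:strong}.

\emph{The $d$-mode.}
Let $G(\bff P)=-Q(\nabla_P)\psi_B(\bff P)$ be the Fourier transform of $Q\psi_B$.
Then $\Psi_z=G/(P^2-z)+\Gamma_zu$ with $\ell=2$. Condition (\ref{BP}) gives
$M(z)u=j$, where
\be\label{jd}
\sqrt{\frac{32\pi^4}3}\,\frac{j(p)}p\,Y_{20}(\hat p)
=4\pi\int\frac{d^3p_x}{(2\pi)^3}\frac{G(\bff P)}{P^2-z}.
\ee
No three-body condition is needed in this partial wave. Iteration gives
\be\label{dser}
\phi=\sum_{n=0}^\infty T^nj,\qquad
(T\phi)(p)=\int dp'\,\frac{K_2(p,p')\,\phi(p')}{\sqrt{p'^2-z}-g},
\ee
\be\label{chid}
\chi_Q=\int\frac{d^6P}{(2\pi)^6}\frac{G^2}{P^2-z}
+\sum_{n=0}^\infty\int dp\,\frac{j\;T^nj}{\sqrt{p^2-z}-g}.
\ee

We now show that these series always converge. Let $\re z>0$ and $\im z\ge0$, and
multiply all momenta by $e^{-i\pi/4}$. Then
\be
K_2=\frac8{\sqrt3\pi}\,\mathcal Q_2(Z),\qquad Z=\frac{r^2+r'^2-3iz/4}{rr'},
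\ee
where $\mathcal Q_2$ is the Legendre function of the second kind. With
$r'=re^\tau$ we have $|Z|\ge\re Z\ge2\cosh\tau$. The expansion of $\mathcal Q_2$
in $1/Z$ starts at $Z^{-3}$ and has nonnegative coefficients, so
$|\mathcal Q_2(Z)|\le\mathcal Q_2(2)/\cosh^3\tau$. Moreover, for every real $g$,
\[
\big|\sqrt{p'^2-z}-g\big|\ge\big|\im\sqrt{p'^2-z}\big|\ge r'/\sqrt2 .
\]
Using $\int d\tau/\cosh^3\tau=\pi/2$, we find in the supremum norm
\be\label{ratio}
\|T\|\le4\sqrt{\frac23}\,\Big(\frac{11}4\ln3-3\Big)<0.07 .
\ee
On this ray the terms $n=0,1$ thus give $\phi$ to within $0.006\sup|j|$, at every
energy and scattering length. Appendix \ref{B} shows that $j$ is bounded. It also
shows that the series converges with the same ratio on the rays needed in
(\ref{Sad}), and that its sum is the physical solution.

\subsection{The strong hierarchy case}\label{sec:strong}

Consider $O=\lambda_2C_2+\lambda_3C_3$ with real coefficients. The two-body current
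has $(\lambda_2,\lambda_3)=(1,0)$, and the $s$-mode requires $(g,1)$. By
(\ref{Green}) and (\ref{C23}), the wave (\ref{Psi}) is $\Gamma_zu$, where $u$ is
the solution of section \ref{sec:fin} for
\be\label{src}
j=\lambda_2u_B,\qquad \tilde N=\lambda_3s_0N_B .
\ee
Appendix \ref{A} shows that we may take
\be\label{chi}
\chi_O=\int dp\,ju+\frac\sigma2\tilde NN .
\ee
Here $u\,dp=F\,dt$, and $F$ is given by (\ref{F0}) with $j$ replaced by $j+V\phi$.
Reading $N$ from (\ref{casym}) and using the symmetry of $c$, we arrive at
\be\label{main}
\chi_O=\int dt\,j\Big(F_0+\frac{\tilde N\sin s_0t}{\sin\theta}\Big)
+\frac\sigma2\tilde N^2\cot\theta+\frac1D\int dt\,F_0V\Phi .
\ee
Equations (\ref{main}) and (\ref{chid}), together with (\ref{S}), (\ref{Sad}) and
(\ref{Ward}), are our main result. They give the association spectrum in both
hierarchies. All hyperspherical channels and all non-adiabatic couplings are
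included, and the truncation errors are controlled by (\ref{Had}) and
(\ref{ratio}).

The high energy tail of the two-body response follows at once. One term of
(\ref{main}) is
\[
\int dt\,u_B^2=\int\frac{dp\,u_B^2}{\sqrt{p^2+k^2}}=\frac{\bra C_2\ket}k+O(q^{-2}),
\]
where $\bra C_2\ket=\bra B|C_2|B\ket$. By (\ref{uB}), $\int|u_B\,dt|=O(\ln q/q)$,
while both $\sup|V|$ and $\int|V\,dt|$ are $O(1/q)$. All other terms are therefore
$O(\ln^2q/q^2)$, and at any $a$
\be\label{hi}
S_{C_2}=\frac{\bra C_2\ket}{\pi q}+O\Big(\frac{\ln^2q}{q^2}\Big).
\ee

\subsection{The unitary point}

At $g=0$ the eigenstates separate as $\rho^{-5/2}\mathcal R(\rho)$ times a
hyperangular function \cite{Efi}. Put
\be
\mathcal N^2=\frac{2\sinh\pi s_0}{\pi s_0},\qquad
\Delta=\cosh\pi s_0-\cos\Big(2s_0\ln\frac q\kappa\Big).
\ee
The trimer has $\mathcal R_B=\mathcal N\kappa\sqrt\rho\,K_{is_0}(\kappa\rho)$.
The energy-normalized $\ell=0$ continuum functions are
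\be
\mathcal R_0=\sqrt{\rho/\Delta}\;\im\big[(\kappa/q)^{is_0}J_{is_0}(q\rho)\big],
\qquad \mathcal R_n=\sqrt{\rho/2}\,J_{\nu_n}(q\rho).
\ee
The phase in $\mathcal R_0$ makes it proportional to $\mathcal R_B$ as $\rho\to0$.

Only $\mathcal R_0$ couples to $C_3$. By (\ref{C23}) the matrix element is
$\bra C_3\ket=2\kappa^2$ times the limit of $\mathcal R_0/\mathcal R_B$ at the
origin, which gives $-s_0\kappa\mathcal N/\sqrt\Delta$. Equation (\ref{Ward}) then
yields, at all energies,
\be\label{smode}
S_{\rho^2}=\frac{32s_0\kappa^2}{\pi(q^2+\kappa^2)^4}\;
\frac{\sinh\pi s_0}{\cosh\pi s_0-\cos\big(2s_0\ln(q/\kappa)\big)} .
\ee
The first harmonic of the last factor has amplitude $2e^{-\pi s_0}\approx8.475\%$.
This is the threshold value quoted in Refs.~\cite{BB13,BB}.

The operator $C_2$ acts on the hyperangles, so orthogonality does not remove the
higher channels. Its matrix element between channels $m$ and $n$ is a product of
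their coefficients of $1/x_i$, and has the form $\sqrt{w_mw_n}/\rho$. The diagonal
element equals $-\rho^{-2}\partial\nu_n^2/\partial g$. Differentiating Efimov's
equation $h(\nu)=g\rho\sin(\pi\nu/2)$, we find
\be
w_n=-\frac{2\nu_n\sin(\pi\nu_n/2)}{h'(\nu_n)},\qquad
w_0=\frac2\sigma\tanh\frac{\pi s_0}2\approx1.358 .
\ee
These weights do not decay, since $w_n\to4/\pi$. The radial integrals are of the
type evaluated in Ref.~\cite{BB},
\be
I_\nu=\kappa\int_0^\infty d\rho\,K_{is_0}(\kappa\rho)J_\nu(q\rho)
=\frac{\Gamma(a_+)\Gamma(a_-)}{2\Gamma(\nu+1)}\Big(\frac q\kappa\Big)^{\nu}
{}_2F_1\Big(a_+,a_-;\nu+1;-\frac{q^2}{\kappa^2}\Big),
\ee
with $a_\pm=(\nu+1\pm is_0)/2$. In the Efimov channel the ratio of the matrix
elements of $C_2$ and $C_3$ is $b/\kappa$, where
\be\label{b}
b(q/\kappa)=-\frac{w_0}{s_0}\im\big[(\kappa/q)^{is_0}I_{is_0}\big],\qquad
b(0)\approx0.72 .
\ee
The complete two-body response is therefore
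\be\label{two}
S_{C_2}=\frac{2s_0\sinh\pi s_0}{\pi}\,\frac{b^2}{\Delta}
+\frac{w_0\sinh\pi s_0}{\pi s_0}\sum_{n\ge1}w_nI_{\nu_n}^2 .
\ee

The first term is the channel retained in Ref.~\cite{BB}, with the hard wall used
there sent to the origin. Near threshold the sum scales as $(q/\kappa)^{2\nu_1}$,
and omitting it is harmless. At large $q$, however, $I_{is_0}=O(\kappa/q)$. The
first term is then $O(q^{-2})$, whereas the total (\ref{hi}) falls as $q^{-1}$.
The omitted channels carry the whole leading tail.

\section{Transition rates}

We restore units and write the coupling as $(\hbar^2/2m)\,\epsilon\,O\cos\Omega t$.
For the two-body current, $O=C_2$ and $|\epsilon|=B_{\rm rf}|dg/dB|$. Consider a
nondegenerate atomic gas of density $n$ and thermal wavelength $\lambda_T$. The
density of triples in a given internal state is $3^{3/2}n^3\lambda_T^6$ times the
Boltzmann factor. By the golden rule, the number of trimers formed per unit time
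and volume is
\be\label{rate}
R=3^{3/2}n^3\lambda_T^6\,\frac{\pi\hbar\epsilon^2}{4m}\,
e^{-\hbar^2q^2/2mk_BT}\,S_O^{aaa}(q^2),\qquad q^2=\frac{2m\Omega}\hbar-\kappa^2 .
\ee

\subsection{The oscillations at finite scattering length}

Solve (\ref{Fred}) with $\theta=\pi/2$, $j=0$ and $\tilde N=1$. The solution
$F_\xi$ depends only on $\xi$, and its tail defines a phase $\delta(\xi)$,
\be\label{delta}
F_\xi\to\sin s_0t+\tan\delta\,\cos s_0t,\qquad
\tan\delta=\frac2\sigma\int dt\,V\phi\,\sin s_0t .
\ee
For real $\xi$ this is the phase in Efimov's radial law, and trimers occur at
$\theta=\delta$ modulo $\pi$. Its continuation to positive energy was used near
threshold in Ref.~\cite{Wang}.

Since $u_B$ does not appear here, the contour can be rotated onto the real $t$ axis
even for imaginary $\xi$. Applying (\ref{sym}) to $F_\xi$ and its complex conjugate
gives
\be\label{sign}
\frac\sigma2\im\tan\delta=\im\xi\int_0^\infty\frac{|F_\xi|^2}{\cosh t}\,dt .
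\ee
For a homogeneous solution with $\tilde N=0$ the left side would vanish. There is
thus no such solution when $\im\xi\ne0$, and $F_\xi$ exists and is unique.
We conclude that $\im\delta$ has the sign of $\im\xi$, and that
$\delta(\bar\xi)=\overline{\delta(\xi)}$.

For general $\theta$, the solution driven by $C_3$ is
$s_0N_B\cos\delta\,F_\xi/\sin(\theta-\delta)$. By (\ref{chi}),
$\chi_{C_3}=s_0\bra C_3\ket\cot(\theta-\delta)$. Hence
\be\label{S3}
S_{C_3}=\frac{s_0\bra C_3\ket}\pi\,\frac{\sinh2Y}{\cosh2Y-\cos2X},
\ee
where
\be
X=s_0\ln\frac q{\kappa_*}-\re\delta\Big(\frac{ig}q\Big),\qquad
Y=\frac{\pi s_0}2+\im\delta\Big(\frac{ig}q\Big).
\ee
By (\ref{Sad}), each of $S^{ad}_{C_3}$ and $S^{aaa}_{C_3}$ has the same
denominator, with a numerator equal to $\bra C_3\ket$ times a function of $qa$.

The oscillations discussed in Ref.~\cite{BB} occur for $q,|g|\ll\kappa$. In this
limit, at fixed $qa$, Appendix \ref{C} gives
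\be\label{deep}
S_{C_2}\simeq\frac{b(0)^2}{\kappa^2}S_{C_3},\qquad
S_{\rho^2}\simeq\frac{16}{\kappa^8}S_{C_3},
\ee
and likewise for the three-atom parts. In both hierarchies the contrast over a
period of $X$, defined as $(\max-\min)/(\max+\min)$, is therefore $1/\cosh2Y$.

Positivity of (\ref{S3}) requires $Y\ge0$. Reversing the sign of $a$ conjugates
$\xi$. Together with (\ref{sign}), this gives at every $q$
\be\label{dual}
Y(a)+Y(-a)=\pi s_0,\qquad
0\le Y(a<0)<\frac{\pi s_0}2<Y(a>0)\le\pi s_0 .
\ee
At unitarity the contrast is $1/\cosh\pi s_0\approx8.46\%$. It is strictly larger
for every negative $a$, which proves the trend found numerically in
Ref.~\cite{BB}. For every positive $a$ it is strictly smaller, and at least
$1/\cosh2\pi s_0\approx0.36\%$.

The quantity $e^{-2Y}$ is the modulus of the reflection amplitude $s_{11}$ of
recombination theory \cite{BHKP,Rem}. Our lower bound on it, $e^{-2\pi s_0}$,
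equals its known zero-energy value for $a>0$ \cite{MOG,BHKP}.

\subsection{The first correction to unitarity}

To lowest order, (\ref{delta}) gives $\delta=\delta_1\xi$, with
\be
\delta_1=\frac2\sigma\int_0^\infty\frac{\sin^2s_0t}{\cosh t}\,dt
=\frac\pi{2\sigma}\Big(1-\frac1{\cosh\pi s_0}\Big)\approx1.063 .
\ee
The condition $\theta=\delta$ then yields
$\bra C_2\ket=2\delta_1\kappa/s_0\approx2.113\,\kappa$, in agreement with
Ref.~\cite{CasWer}. Dimensional analysis gives
$\bra C_3\ket=2\kappa^2-g\bra C_2\ket$. In (\ref{Ward}) the operator $C_2$ already
carries a factor $g$, so its unitary matrix element (\ref{b}) suffices. At fixed
$q$ and $\kappa$,
\be
S_{\rho^2}=\frac{32s_0\kappa^2}{\pi\omega^4}
\Big[1+\Big(2b-\frac{\delta_1}{s_0}\Big)\frac g\kappa\Big]
\frac{\sinh2Y}{\cosh2Y-\cos2X}+O(g^2),
\ee
where $X=s_0\ln(q/\kappa)+\delta_1g/\kappa$ and $Y=\pi s_0/2+\delta_1g/q$.
The contrast is controlled by $g/q$. This explains why the low frequency
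oscillations change visibly even at $\kappa a=-100$.

\section{Relation to experiment}

The fits of Ref.~\cite{BB} to the $^7$Li data \cite{Mac} use $a=806\,a_0$ and
$629\,a_0$, with trimer binding frequencies of $0.93$ and $1.45$ MHz. The
corresponding zero-range dimer frequencies are $0.79$ and $1.30$ MHz, so that
$g/\kappa\approx0.92$ and $0.95$. The experiment thus lies close to the atom-dimer
threshold and far from unitarity. Equations (\ref{main}), (\ref{Sad}) and
(\ref{rate}) cover this regime.

We have not evaluated the series numerically or refitted the data. Such a fit would
also need the effective range, the trimer lifetime and power broadening, which lie
outside the present model.

\section{Conclusion}

We have solved the frozen-spin association of a zero-range Efimov trimer, to
leading order in the rf field, for both signs of the scattering length and over the
whole continuum. At finite $a$ the solution takes the form of convergent series
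with bounded terms. At unitarity the scalar responses are given by (\ref{smode})
and (\ref{two}), and the higher hyperspherical channels change the power of the
two-body tail. The log-periodic oscillations near threshold are enhanced on the
negative side of the resonance and reduced on the positive side. The negative side
is therefore the better place to look for them.

\appendix

\section{The Green identity}\label{A}

Let $u$ and $u'$ have tails of the form (\ref{tail}), and cut off the integral of
$u'Mu-uMu'$ at $p=p_c$. Since $K_0$ is symmetric, all that remains is
\[
-\int_0^{p_c}dp\int_{p_c}^\infty dp'\,K_0(p,p')\,[u'(p)u(p')-u(p)u'(p')].
\]
As $p_c\to\infty$, put $p'=pe^\tau$. Then $K_0\to W(\tau)$, and the bracket tends
to $-(N\tilde N'-\tilde NN')\sin(s_0\tau)/pp'$. At fixed $\tau$ the range of
$\ln p$ has length $\tau$, and $\int_0^\infty d\tau\,\tau W\sin s_0\tau=\sigma/2$.
Therefore
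\be\label{sym}
\int dp\,(u'Mu-uMu')=\frac\sigma2\,(N\tilde N'-\tilde NN').
\ee
The same calculation applies to the left side of (\ref{conv}) on the real $t$ axis.

Write an eigenstate as $\psi_{\rm in}+\Gamma_{E_f+i0}u_f$. Here $\psi_{\rm in}$ is
the free incident three-atom wave, if there is one. Condition (\ref{BP}) reads
$M(E_f+i0)u_f=j_{\rm in}$, where $j_{\rm in}$ is the value of $\psi_{\rm in}$ at
$x_i=0$, normalized as in (\ref{jd}). From (\ref{Gam}) and (\ref{ov}),
\[
(E_f-z)\bra f|\Gamma_zu\ket=\int dp\,j_{\rm in}^*u
+\int dp\,u_f^*\,[M(z)-M(E_f-i0)]\,u .
\]
By (\ref{sym}) and $\tilde N_f=0$,
\[
\int dp\,u_f^*M(E_f-i0)u=\int dp\,j_{\rm in}^*u-\frac\sigma2N_f^*\tilde N .
\]
The incident wave cancels, and (\ref{Green}) follows.

Finally, let $M(z)u=j$ with $j$ and $\tilde N$ real. Equations (\ref{ov}) and
(\ref{sym}) give
\[
2i\im z\,\|\Gamma_zu\|^2=\int dp\,u^*[M(\bar z)-M(z)]u
=\int dp\,j\,(u-u^*)+\frac\sigma2\tilde N\,(N-N^*),
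\]
which proves (\ref{chi}).

\section{Rotation of the contours}\label{B}

\emph{The scalar operators.}
Let $-\pi/2\le\arg k<0$ and $0\le\alpha<\pi/3$, excluding the case $\alpha=0$,
$\arg k=-\pi/2$. Then $\beta=\arg(p/k)$ satisfies $|\beta|<\pi/2$. The image of
the ray in the $t$ plane is the curve
\[
\tan(\im t)=\tan\beta\,\tanh(\re t),
\]
whose slope never exceeds $|\tan\beta|$ in magnitude. The points $t\pm t'$
therefore lie in the double cone of half-angle $|\beta|$ about the real axis, and
their imaginary parts are smaller than $\pi$ in magnitude.

On this set $\gamma$ is analytic and bounded. Near the origin this follows from
(\ref{gam}), since $1/L-1$ decays as $e^{-\pi|s|/3}$. Elsewhere it follows from
(\ref{gser}), which converges for $\re t>0$, and from $\gamma(-t)=\gamma(t)$.
Furthermore $\sin\theta\neq0$, the weight $V$ is integrable because
$\im\sqrt{p^2-z}<0$, and $u_B$ is bounded and integrable in $t$ by (\ref{uB}).

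The bounds (\ref{Had}) thus hold locally uniformly. Writing $p=\zeta r$, the series
are analytic in both $k$ and $\zeta$. Multiplying $\zeta$ by a positive number is
only a change of variables. By analyticity, $D$ and $\chi_O$ are independent of
$\zeta$, and $\phi$ depends only on $\zeta r$.

Start from $\zeta=1$ and real $k$, and continue in $k$ to $\im z>0$. The equation
$Mu=j$ is preserved by analyticity, and the tail condition by (\ref{casym}). The
result is the physical solution, which is unique because $H$ has no complex
eigenvalue. Now rotate to $\zeta=e^{-i\alpha}$, and then let $\arg k\to-\pi/2$.
For $\alpha>0$ the estimates above hold in a neighborhood of this limit, so $D$ is
analytic across the positive energy axis. Since $D\to1$ as $q\to\infty$, its zeros
there are isolated.

\emph{The $d$-mode.}
Let $0\le\alpha\le\pi/4$, $\re z>0$ and $\im z\ge0$, with $\alpha+\arg z>0$.
Equation (\ref{uB}) and Cauchy's estimates for the derivatives give
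\[
|G|\le{\rm const}\,(1+|P|)^{-2}\sum_i(1+|p_i|)^{-4}.
\]
The integrals over $G$ can therefore be rotated, and $j$ is analytic, bounded and
$O(p^{-3})$.

Place $p$ and $p'$ on two nearby rays, at angles $\alpha$ and $\alpha'$. Then
$p^2+p'^2+\mu pp'$ has modulus comparable to $r^2+r'^2$, and phase
$-(\alpha+\alpha')+O(|\alpha-\alpha'|)$. If $|\alpha-\alpha'|$ is small compared
with $\alpha+\alpha'+\arg z$, this phase stays away from that of $z$, and
\[
|K_2(p,p')|\le{\rm const}\,\frac{rr'}{r^2+r'^2+|z|}.
\]
By induction each $T^nj$ is analytic in $p$ and can be computed from either ray.
In addition,
\[
\sup\nolimits_{\alpha}|T^{n+1}j|\le{\rm const}\,\sup\nolimits_{\alpha'}|T^nj| .
\]
A finite number of such steps, independent of $n$, leads from $\pi/4$ to any
allowed ray. The series (\ref{dser}) therefore converges there with the ratio
(\ref{ratio}). For $\im z>0$ the real axis is allowed, so the sum solves the
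physical equation. The limit $\im z\to0$ is then taken on a rotated ray.

\section{The limit of a deep trimer}\label{C}

Equation (\ref{deep}) is an instance of short-distance factorization \cite{BKP}.
To derive it, let $\kappa\to\infty$ along the Efimov sequence at fixed $g$, $q$ and
$\kappa_*$. Since $g/\kappa\to0$, the series of section \ref{sec:fin} shows that
$u_B$, as a function of $p/\kappa$, tends to its unitary form, and that (\ref{uB})
holds uniformly. The source $j=u_B$ then moves out to $t\to\infty$. By
(\ref{casym}), at fixed $t$,
\[
F_0(t)\to\frac{2J}{\sigma}\frac{\sin s_0t}{\sin\theta},\qquad
J=\lim\int\frac{dp}p\,u_B\sin\Theta ,
\]
and $F_0$ stays uniformly bounded. This is the function $F_0$ of the operator
$\lambda_3C_3$ with $\tilde N=2J/\sigma$. By dominated convergence, the last term
of (\ref{main}) and the amplitude in (\ref{Sad}) tend to those of that operator.

For the remaining term, $\int dt\,jF_0$, we need $c$ with both arguments large:
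\[
c(t,t')\to\gamma(\ln p/p')-\frac1\sigma\sin(\Theta+\Theta')
+\frac2\sigma\cot\theta\,\sin\Theta\,\sin\Theta' .
\]
Rotating back to real momenta, we see that $\int dt\,jF_0$ tends to
$(\sigma/2)\tilde N^2\cot\theta$ plus a real constant. The constant does not affect
the response. Hence $S_{C_2}\simeq\lambda_3^2S_{C_3}$, separately for the two
parts. The limit of $\kappa\lambda_3$ does not depend on $g$, so (\ref{b})
identifies it as $b(0)$. Finally, $gC_2$ is smaller than $C_3$ by a factor of order
$g/\kappa$, and (\ref{Ward}) gives the second relation in (\ref{deep}).

\end{document}
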